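# Analytic Approach to Universal Zero-Memory Quantum Dot Reservoir Computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum dot with no memory of its own can act as a reservoir computer when the last $L$ inputs are applied to $L$ gates, as recently shown numerically on two benchmarks. We determine what such a device can compute and at what cost. With fewer than $L$ control parameters, some polynomial task has exactly zero capacity. A static offset on each gate removes this obstruction. One fixed dot, read by one probe at one energy, is then universal if and only if its Green's function connects the gates and the probe, and $L$ sites suffice. With $M$ random, arbitrarily weak offsets and only a linear readout trained, the error on targets of smoothness $s$ is $O(M^{-s/L})$, the best order possible for any $M$ fixed features. Under readout noise with integration time $T$, causality limits the error to order $(\ln T)^{-s}$ whenever $L\ge2$ gates couple with a common sign, however large the dot. The $L$-site dot attains this limit. Couplings of adjustable sign and strength improve it to $T^{-\min(s,L)/(2L)}$ for $s\ne L$, which is sharp for a fixed dot.

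## I. Introduction

Physical reservoir computing lowers the cost of learning by letting a fixed device generate nonlinear features of a signal, so that only a linear output layer is trained [1]. The device normally has to remember the signal as well, which excludes systems that relax quickly. Kim, Lee, Jeon, and Kim [2], building on delayed-input schemes such as Ref. [3], avoid this requirement. They apply the last $L$ inputs to $L$ sites of a quantum dot and read its local density of states (LDOS). Their simulations show good performance on a waveform transformation and on Mackey–Glass forecasting. They leave open which tasks are within reach and how the cost grows with accuracy.

Existing guarantees fall into two classes. The first obtains universality by enlarging the reservoir as the accuracy increases [4–6], or by keeping one device and supplying the nonlinearity through a polynomial readout [7]. The second concerns linear wave systems whose parameters carry the input [8,9], a class that includes the dot. Here the closest result is due to Savinson *et al.* [10]. They prove that sums $\sum_m w_m\,\phi(a_m\circ u+b_m)$, with $\circ$ the componentwise product, are dense in the continuous functions exactly when no partial derivative of the smooth response $\phi$ vanishes identically. That theorem trains all scalings $a_m$ and biases $b_m$, and gives no rate or bound on the weights.

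Optimal rates are known for mathematical networks whose inner weights vary [11,12], including random sigmoidal networks up to logarithmic oversampling [13]. The dot of Ref. [2], however, has a single input scaling and an untrained interior. Can one fixed memoryless dot be universal at the optimal rate under these restrictions, and what does this cost when the readout is noisy?

In this work, we answer both questions with matching upper and lower bounds. The only ingredient needed for universality is a set of weak random gate offsets. The proofs rest on continuing the Green's function to complex gate voltages. Its poles decide which dots are universal, while its analyticity in a half-plane sets the cost of the measurement.

In Sec. II, we introduce the model and show that $L$ control parameters are necessary. In Sec. III, we state the universality theorem and its consequences for reservoir metrics. In Sec. IV, we determine the performance under noise. In Sec. V, we prove the universality theorem, and in Sec. VI we discuss its scope.

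## II. Extrinsically Introduced Readout Diversity

We rescale the signal to $[-1,1]$ and collect its recent history in $u\in Q=[-1,1]^L$, with $u_j=u(n-j+1)$ at time step $n$. As in Ref. [2], the dot is a real symmetric tight-binding matrix $\hat H_{\rm sys}$ on $N_s\ge L$ sites, with distinct gated sites $x_1,\dots,x_L$. For gate potentials $v$, a probe site $p$, an energy $E$, and a broadening $\Gamma>0$, define

$$
\hat\Lambda(v)=\hat H_{\rm sys}+\sum_{j=1}^L v_j|x_j\rangle\langle x_j|-E-i\Gamma,\qquad
G(v)=\langle p|\hat\Lambda(v)^{-1}|p\rangle,\qquad F(v)=\Gamma\,\mathrm{Im}\,G(v). \tag{1}
$$

Thus $F\in[0,1]$ is $\pi\Gamma$ times the LDOS at the probe. Reference [2] sets $v=\alpha u$ and obtains different readouts by moving the probe. We keep the probe fixed and add static offsets $b_m\in\mathbb R^L$:

$$
r_m(u)=F(\alpha u+b_m),\qquad y(u)=\sum_{m=1}^M w_m r_m(u),\qquad W=\sum_{m=1}^M|w_m|. \tag{2}
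$$

The $M$ readouts can be taken successively on one dot or simultaneously on $M$ copies. We call $W$ the readout gain. It is the quantity penalized by the Lasso training of Ref. [2]. Throughout, $\|\cdot\|$ is the maximum norm on $Q$, and the degree of a polynomial is its total degree.

Let $g=\hat\Lambda(0)^{-1}$, and join two gates $j\ne k$ when $g_{x_jx_k}\ne0$. We call the dot **connected** if this graph is connected and $g_{px_j}\ne0$ for at least one $j$. The broadening makes every principal minor of $\hat\Lambda(0)$ nonzero, which gives three examples.

1. If $N_s=L$, the dot is connected exactly when its hopping graph is connected, since a matrix is block diagonal exactly when its inverse is.
2. Every open chain with nonzero nearest-neighbor hoppings is connected, since its cofactors are products of hoppings and principal minors.
3. A random $\hat H_{\rm sys}$ whose independent entries have a joint density is almost surely connected. Each cofactor is a polynomial in these entries, and the chain shows that it is not identically zero.

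Without offsets, a larger dot does not give universality. At one energy, all entries of $\hat\Lambda(\alpha u)^{-1}$ are ratios of affine functions of $u_1$ with a common denominator, a restriction familiar from Ref. [8]. Every output is therefore a quadratic in $u_1$ divided by a positive function, and changes sign at most twice. The target $4u_1^3-3u_1$ alternates between $\pm1$ at four points, so its error is at least $1$ for every $N_s$.

One might instead scan the energy, the broadening, or the input scaling. To cover such protocols, consider the general readout

$$
r(u)=\Gamma\,\mathrm{Im}\,\mathrm{tr}\Big[\hat O\Big(\hat H+\sum_{j=1}^L u_j\hat A_j-E-i\Gamma\Big)^{-1}\Big],\qquad \mathrm{tr}|\hat O|\le1, \tag{3}
$$

where $\hat H$, $\hat A_j$, and $\hat O$ are finite Hermitian matrices.

**Theorem 1.** *Let $\hat H$, $\hat A_j$, $E$, and $\Gamma>0$ depend polynomially on $\kappa<L$ real control parameters, at any fixed $N_s$. Then some nonzero polynomial $f(u)$ is orthogonal in $L^2(Q)$ to the constants and to every readout (3), for all parameter values and all observables.*

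The proof is in Appendix A. For independent uniform inputs, this task has zero capacity in the sense of Ref. [14]. In particular, complete spectroscopy at every site is not universal once $L\ge2$. The offsets in Eq. (2) supply exactly $L$ parameters.

## III. Universality and Reservoir Metrics

Let $\mathcal E_d(f)$ be the error of the best uniform approximation to $f$ on $Q$ by a polynomial of degree at most $d$. This is the best error of a digital reservoir that uses all monomials up to degree $d$ [15]. Our main result is that the dot matches this benchmark.

**Theorem 2.** *Fix the dot, $E$, $\Gamma>0$, $\alpha\ne0$, and $0<h\le\Gamma/(32L)$.*

*(a) If the dot is connected, there are constants $c,C>0$ with the following property. Let $\nu\ge1$ be an integer, and draw*

$$M\ge64\binom{2\nu+L}{L}$$

*offsets independently and uniformly from $U=[-h,h]^L$. With probability at least $1-2^{1-M/9}$, every continuous $f:Q\to\mathbb R$ has an output (2) satisfying*

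$$
\|f-y\|\le\mathcal E_{\lfloor c\nu\rfloor}(f)+Ce^{-c\nu}\|f\|,\qquad W\le(16L)^\nu\|f\|. \tag{4}
$$

*(b) If the dot is not connected, then either $u_1$ or some product $u_ju_k$ has error at least $1$ for all offsets and weights.*

The proof is in Sec. V. One draw of the offsets serves all targets, and only the weights $w_m$ depend on $f$. By the Weierstrass theorem, connectedness is thus necessary and sufficient for universality. Below, $c$ and $C$ denote positive constants that may change between occurrences. They may depend on $L$, the fixed device and noise parameters, and the smoothness $s$.

**Optimal number of readouts.** Write $s=\ell+\gamma$ with integer $\ell\ge0$ and $0<\gamma\le1$. Let $\mathcal H^s$ consist of the functions on $\mathbb R^L$ whose derivatives of orders $0$ to $\ell$ are bounded by $1$, and whose derivatives of order $\ell$ are $\gamma$-Hölder with constant $1$. Jackson's theorem [16] gives $\mathcal E_d(f)\le C(d+1)^{-s}$ on this class. Taking the largest admissible $\nu$ in Theorem 2, we obtain

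$$
\sup_{f\in\mathcal H^s}\ \inf_w\|f-y\|\le CM^{-s/L}. \tag{5}
$$

No set of $M$ fixed features, physical or digital, achieves a better order. To recall the classical argument, choose $M+1$ points of $Q$ at mutual distances at least $cM^{-1/L}$. Some nonzero signed measure on these points annihilates all $M$ features. A sum of disjoint bumps of height $cM^{-s/L}$, carrying the signs of this measure, lies in $\mathcal H^s$ and has error at least that height.

**Memory and nonlinear capacity.** Each delayed input $u_j$ is a polynomial, so Eq. (4) recalls it with exponentially small error. For independent uniform inputs, the population value of the memory capacity defined in Ref. [2] therefore obeys

$$(L-1)(1-Ce^{-c\nu})\le\mathrm{MC}\le L-1.$$

The same readouts reproduce every polynomial of degree at most $c\nu$ with relative error $Ce^{-c\nu}$. Memory and nonlinear capacity thus approach their maxima together at any fixed $\alpha\ne0$.

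**Temporal tasks.** A fading-memory filter is a continuous function of the infinite past in the product topology [17]. By uniform continuity, it is approximated uniformly by functions of the last $L$ inputs as $L\to\infty$. Connected dots are therefore universal for such filters. For forecasting, suppose that the delay map is injective on a compact attractor [18]. The signal at any fixed future step is then a continuous function of $u$, which extends continuously to $Q$. One fixed $L$-site dot can consequently represent the forecast to any accuracy.

## IV. Task Performance under Readout Noise

The gain in Eq. (4) grows exponentially, which matters when the measurement is noisy. Sampling noise is known to limit the usable capacity of a reservoir [19]. We assume that readout $m$, integrated for a time $T_m$, carries independent zero-mean noise of variance $\sigma^2/T_m$, with $\sigma>0$ fixed.

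For a total time $T=\sum_mT_m$ per step, the Cauchy–Schwarz inequality shows that the smallest output variance is $\sigma^2W^2/T$. It is attained by $T_m\propto|w_m|$. The optimal worst-case root-mean-square error of a family of readouts is therefore

$$
\varepsilon(T)=\sup_{f\in\mathcal H^s}\ \inf_y\Big(\|f-y\|^2+\frac{\sigma^2W^2}{T}\Big)^{1/2}, \tag{6}
$$

where $y$ runs over finite linear combinations from the family. We write $\asymp$ for equality up to constant factors as $T\to\infty$.

We call a readout (3) **unipolar** if its gate operators $\hat A_j$ are all positive semidefinite or all negative semidefinite. This includes Eq. (2) and the scheme of Ref. [2]. It also allows dots of any size, repeated injection of each input, and arbitrarily strong driving.

**Theorem 3.** *Let $L\ge2$, and let $f_k(u)=\cos[2k(u_1-u_2)]$ for an integer $k\ge1$. Every linear combination of unipolar readouts, even from different dots, satisfies*

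$$
\|f_k-y\|\ge\tfrac12-3\sqrt k\,e^{-k}\,W. \tag{7}
$$

*Moreover, $\varepsilon(T)\asymp(\ln T)^{-s}$, both for the family of all unipolar readouts and for the readouts (2) of any one connected dot with offsets in $U$.*

*Proof.* Suppose all $\hat A_j\ge0$. For $\mathrm{Im}\,u_j\le0$, the matrix inverted in Eq. (3) has imaginary part at most $-\Gamma$, so its inverse is holomorphic and has norm at most $1/\Gamma$. Hence $y=\mathrm{Im}\,Z$ on $Q$, where $Z$ is holomorphic and bounded by $W$ on the product of the closed lower half-planes. A readout with all $\hat A_j\le0$ takes the same form after its own function $Z(u)$ is replaced by $-\overline{Z(\bar u)}$.

Define

$$\varphi(x)=(1-x^2)^ke^{-2ikx},\qquad I_k=\int_{-1}^1|\varphi|\,dx\ge\frac4{3\sqrt k},$$

where the bound follows from $(1-x^2)^k\ge1-kx^2$. On the lower semicircle $x=e^{-i\vartheta}$, we have $|\varphi|=(2\sin\vartheta\,e^{-2\sin\vartheta})^k\le e^{-k}$.

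Fix $u_3,\dots,u_L$, and integrate $y=(Z-\bar Z)/2i$ against $\varphi(u_1)\overline{\varphi(u_2)}$ over $[-1,1]^2$. In the $Z$ term, move the $u_1$ contour to the semicircle. In the $\bar Z$ term, take the complex conjugate and move the $u_2$ contour. This gives

$$\Big|\iint y\,\varphi(u_1)\overline{\varphi(u_2)}\,du_1du_2\Big|\le\pi e^{-k}I_kW.$$

For the target, the same integral equals

$$\tfrac12I_k^2+\tfrac12\Big|\int_{-1}^1(1-x^2)^ke^{-4ikx}dx\Big|^2\ge\tfrac12I_k^2.$$

The two integrals differ by at most $I_k^2\|f_k-y\|$, which proves Eq. (7).

Now take $k=\lceil\ln T\rceil$ and the target $ck^{-s}f_k\in\mathcal H^s$. An output with total error $\varepsilon$ has $W\le\varepsilon\sqrt T/\sigma$. Equation (7) then gives

$$\varepsilon\big(1+3\sqrt{k/T}/\sigma\big)\ge ck^{-s}/2,$$

which is the lower bound. For the upper bound, apply Theorem 2 with $\nu=\lfloor\ln T/(4\ln(16L))\rfloor$. Then $W\le T^{1/4}$ and $\|f-y\|\le C(\ln T)^{-s}$. ∎

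The exponential gain in Theorem 2 is thus forced by the causality of the Green's function. Unipolar readouts respond only weakly to oscillations in directions where one input rises as another falls, much as in limited-angle tomography [20]. This suggests allowing each gate its own signed coupling.

**Theorem 4.** *For any fixed connected dot, the family $F(a\circ u+b)$ with $a,b\in\mathbb R^L$ satisfies*

$$
\varepsilon(T)\asymp\begin{cases}T^{-s/(2L)},&0<s<L,\\[2pt] T^{-1/2},&s>L.\end{cases} \tag{8}
$$

*For $L\ge2$, it approximates $f_k$ to any accuracy with gain $W\le Ck^2$.*

The proof is in Appendix C. On the same dot, the integration time needed for accuracy $\varepsilon$ drops from $\exp[\Theta(\varepsilon^{-1/s})]$ to a power of $1/\varepsilon$.

Strong couplings are needed as well as both signs. If $|a_1|$ is bounded, then $y$ is bounded by $2W$ in a fixed complex strip in $u_1$ (see Sec. V). By Bernstein's theorem [16], it lies within $CWe^{-cd}$ of a polynomial of degree $d$ in $u_1$. Such a polynomial has too few sign changes to approximate $\cos(\pi du_1)$ with error below $1$, so the required gain is again exponential.

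## V. Resolvent Analysis in Complex Gate Space

We now prove Theorem 2. Let $g_X$ be the block of $g$ on the gated sites, $\mathbf g_p=(g_{x_jp})_j$, and $V=\mathrm{diag}(v)$. Since $g$ is symmetric, the Dyson equation gives

$$
G(v)=g_{pp}-\mathbf g_p^{T}V(1+g_XV)^{-1}\mathbf g_p. \tag{9}
$$

*Proof of Theorem 2(b).* If $\mathbf g_p=0$, every output is constant, and $u_1$ has error at least $1$. Otherwise $g_X$ splits into two blocks, so every output is a sum of two functions of disjoint sets of inputs. Choose $j$ and $k$ in different blocks and fix the other inputs. The sum of $u_ju_k\,y$ over the four corners $u_j,u_k=\pm1$ is zero. The same sum for the target $u_ju_k$ is $4$, so the error is at least $1$. ∎

For part (a), write $G^\sharp(v)=\overline{G(\bar v)}$, and extend $F=\Gamma(G-G^\sharp)/2i$ to a rational function on $\mathbb C^L$. We use two regions in which it is holomorphic and bounded.

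In the strip $|\mathrm{Im}\,v_j|\le\Gamma/2$, the imaginary part of $\hat\Lambda(v)$ is at most $-\Gamma/2$. Hence $|G|\le2/\Gamma$ and $|F|\le2$.

Near infinity, write $G=\mathcal N/D$, where

$$D(v)=\frac{\det\hat\Lambda(v)}{\det\hat\Lambda(0)}=\det(1+g_XV).$$

Both $\mathcal N$ and $D$ are affine in each $v_j$. The coefficient of $v_1\cdots v_L$ in $D$ is proportional to the principal minor on the ungated sites, so it is nonzero (an empty minor equals $1$). Dividing $\mathcal N$ and $D$ by $v_1\cdots v_L$ shows that $G$ and $F$ are holomorphic in $(1/v_1,\dots,1/v_L)$ near zero. For some $R$, the series

$$F(v)=\sum_{\beta\in\mathbb N_0^L}c_\beta v^{-\beta}$$

therefore converges absolutely and uniformly when all $|v_j|\ge R$, as does the series for $G$. We introduce its Borel transform

$$
K(t)=\oint_{|v_j|=R}F(v)e^{v\cdot t}\frac{d^Lv}{(2\pi i)^L}
=\sum_{\beta_1,\dots,\beta_L\ge1}c_\beta\prod_j\frac{t_j^{\beta_j-1}}{(\beta_j-1)!}. \tag{10}
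$$

This is an entire function with $|K(t)|\le Ce^{C|t|}$. It retains exactly the terms that involve every gate.

**Lemma 1.** *For a connected dot, $K$ is not identically zero.*

*Proof.* Since $\mathrm{Im}\,g_{x_jx_j}=\Gamma\sum_i|g_{ix_j}|^2>0$, the polynomial $D$ has degree exactly one in each variable. A nontrivial factorization of $D$ would thus partition the variables into two nonempty sets. For $j$ and $k$ in different sets, we would have

$$0=\partial_j\partial_k\ln D\,\big|_{v=0}=-g_{x_jx_k}^2,$$

contradicting connectedness. So $D$ is irreducible.

Next, $D$ divides none of $\mathcal N$, $\partial_jD$, and $D^\sharp$:

- If it divided $\mathcal N$, then $G$ would be constant. But $\partial_jG(0)=-g_{px_j}^2\ne0$ for some $j$.
- The polynomial $\partial_jD$ is nonzero and independent of $v_j$.
- If it divided $D^\sharp$, then $D(0)=1$ would give $D^\sharp=D$, making $g_{x_1x_1}$ real.

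Differentiation gives

$$\partial_1\cdots\partial_LG=\frac{(-1)^LL!\,\mathcal N\prod_j\partial_jD+D\cdot(\text{polynomial})}{D^{L+1}}.$$

The numerator is not divisible by $D$. The resulting pole cannot cancel against $\partial_1\cdots\partial_LG^\sharp$, whose denominator is a power of $D^\sharp$. Hence $\partial_1\cdots\partial_LF\not\equiv0$, and some $c_\beta$ with all $\beta_j\ge1$ is nonzero. ∎

We next show that a measure nearly invisible to the dot must have small moments. For a real signed measure $\mu$ on $Q$ of total variation at most $1$, set

$$\Phi(b)=\int_QF(\alpha u+b)\,d\mu(u),\qquad\delta=\max_U|\Phi|.$$

**Lemma 2.** *For a connected dot, there are $C_1>0$ and $\theta\in(0,1]$ such that, for all such $\mu$ and all polynomials $P$ of degree at most $d$,*

$$
\Big|\int P\,d\mu\Big|\le C_1e^{C_1d}\,\delta^\theta\,\|P\|. \tag{11}
$$

*Proof.* Let $\Omega$ be the union of the open strip, where all $|\mathrm{Im}\,b_j|<\Gamma/2$, and the region where all $|b_j|>R+|\alpha|$. These two connected sets intersect, so $\Omega$ is connected. On $\Omega$, the function $\Phi$ is holomorphic and bounded independently of $\mu$. Propagation of smallness (Appendix B) gives $|\Phi|\le C\delta^\theta$ on the torus $\mathbb T=\{|b_j|=R+|\alpha|+1\text{ for all }j\}$.

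Substituting $v=\alpha u+b$ and deforming the contours to those of Eq. (10), we find

$$
\oint_{\mathbb T}\Phi(b)e^{b\cdot t}\frac{d^Lb}{(2\pi i)^L}=K(t)\,\tilde\mu(t),\qquad
\tilde\mu(t)=\int e^{-\alpha u\cdot t}d\mu(u). \tag{12}
$$

Thus $|K(t)\tilde\mu(t)|\le C\delta^\theta e^{C|t|}$ on $\mathbb C^L$.

To divide by $K$ despite its zeros, we use an argument of Malgrange type [21]. By Lemma 1, fix $t_0$ with $K(t_0)\ne0$. Restrict $K$ and $\tilde\mu$ to the complex line $t_0+\zeta(t-t_0)$. Let $K_*$ and $J_*$ be the maxima of $|K|$ and $|K\tilde\mu|$ on the circle $|\zeta|=2$, and let $\langle\cdot\rangle$ denote the mean over that circle. The Poisson kernel $\mathcal P$ for the point $\zeta=1$ satisfies $0<\mathcal P\le3$ and $\langle\mathcal P\rangle=1$. Subharmonicity of $\ln|\tilde\mu|$, and then of $\ln|K|$, gives

$$
\ln|\tilde\mu(t)|\le\ln\frac{J_*}{K_*}+\Big\langle\mathcal P\ln\frac{K_*}{|K|}\Big\rangle
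\le\ln\frac{J_*}{K_*}+3\ln\frac{K_*}{|K(t_0)|}.
$$

Therefore $|\tilde\mu(t)|\le J_*K_*^2/|K(t_0)|^3\le C\delta^\theta e^{C|t|}$.

For $|\beta|\le d$, Cauchy's estimate on the polydisc of radius $d+1$, together with $\beta!\le(d+1)^{|\beta|}$, now yields

$$\Big|\int u^\beta d\mu\Big|=|\alpha|^{-|\beta|}\,|\partial^\beta\tilde\mu(0)|\le C\delta^\theta e^{Cd}.$$

Finally, expand $P$ in products of Chebyshev polynomials. There are at most $(d+1)^L$ terms, each with coefficient at most $2^L\|P\|$ in modulus. The absolute monomial coefficients of each product sum to at most $3^d$. Combining these bounds proves Eq. (11). ∎

We convert this stability estimate into an approximation bound by duality, as in quantitative Runge approximation [22]. The last ingredient, proved in Appendix B, is a sampling inequality. With probability at least $1-2^{1-M/9}$, every real polynomial $q$ of degree less than $\nu$ satisfies

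$$
\max_U|q|\le(8L)^\nu\max_m|q(b_m)|. \tag{13}
$$

*Proof of Theorem 2(a).* Assume Eq. (13), normalize $\|f\|=1$, and put $W_0=(16L)^\nu$. The minimax theorem gives

$$
\min_{W\le W_0}\|f-y\|=\sup_\mu\Big[\int f\,d\mu-W_0\max_m|\Phi(b_m)|\Big], \tag{14}
$$

where $\mu$ has total variation at most $1$. The bracket is nonpositive unless $\max_m|\Phi(b_m)|<1/W_0$, so consider a measure with this property.

Let $q$ be the Taylor polynomial of $\Phi$ at zero through degree $\nu-1$. For $b\in U$, the function $z\mapsto\Phi(zb)$ is bounded by $2$ on $|z|\le16L$. Cauchy's estimate gives

$$\max_U|\Phi-q|\le2\sum_{i\ge\nu}(16L)^{-i}\le4/W_0.$$

Hence $|q(b_m)|\le5/W_0$, and Eq. (13) implies

$$\delta\le5\cdot2^{-\nu}+4/W_0\le9\cdot2^{-\nu}.$$

Let $P$ be a best approximation to $f$ of degree at most $d$, so that $\|P\|\le2$. By Lemma 2,

$$\int f\,d\mu\le\mathcal E_d(f)+18\,C_1e^{C_1d}\,2^{-\theta\nu}.$$

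With $c=\theta\ln2/(1+C_1)$ and $d=\lfloor c\nu\rfloor$, the last term is at most $18C_1e^{-c\nu}$. Substitution into Eq. (14) proves Eq. (4). ∎

## VI. Discussion

A fixed memoryless dot can approximate every continuous function of its input window. It needs only one site per delay, one probe, and one static offset per gate, and the number of control parameters cannot be reduced. Random offsets achieve the optimal order in the number of readouts without a logarithmic loss. They also achieve the optimal order of noise-limited error among all unipolar dots. Compared with Ref. [10], the scaling is fixed, the biases are untrained and arbitrarily weak, and both the error and the weights are bounded.

The results also qualify the economy of physical nonlinearity. Reference [2] points out that its readout dimension grows only linearly with $L$. This can suffice for particular tasks, but accuracy $\varepsilon$ on all of $\mathcal H^s$ requires order $\varepsilon^{-L/s}$ readouts from any fixed reservoir. Under noise, enlarging a unipolar dot cannot improve the order of the error, whereas strong couplings of both signs can. Reversal of one input has already been used to implement XOR in a microwave cavity [9].

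Several limitations remain. The upper bounds concern the noninteracting model (1), and their constants may be large for long windows or weakly connected dots. They establish the existence of output weights and do not bound the training data needed to find them. The noise results use the additive model and worst-case error of Eq. (6), and we have not determined the exact order at $s=L$ in Theorem 4. Finally, transmission probabilities are quadratic in the Green's function and lie outside Theorem 3. Whether multi-terminal conductance measurements can reach the rates (8) without sign reversal remains open.

## References

[1] G. Tanaka *et al.*, Neural Netw. **115**, 100 (2019).

[2] B. Kim, O. Lee, S. Jeon, and K. W. Kim, *Geometric Approach to Zero-Memory Quantum Dot Reservoir Computing*, arXiv:2606.29320.

[3] L. Jaurigue and K. Lüdge, Neuromorph. Comput. Eng. **4**, 014001 (2024).

[4] L. Grigoryeva and J.-P. Ortega, Neural Netw. **108**, 495 (2018).

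[5] L. Gonon and A. Jacquier, arXiv:2307.12904.

[6] M. Baumann, G. Stenzel, J. Stein, and C. Linnhoff-Popien, arXiv:2609.31027.

[7] P. J. Ehlers *et al.*, *A Single Atom in Front of a Mirror is a Universal Reservoir Computer*, arXiv:2608.10382.

[8] C. C. Wanjura and F. Marquardt, Nat. Phys. **20**, 1434 (2024).

[9] J. Zhu, E. Wu, X. Li, H. Chen, and Z. Wang, arXiv:2609.22745.

[10] B. Savinson, D. J. Norris, S. Mishra, and S. Lanthaler, *Universality of physical neural networks with multivariate nonlinearity*, arXiv:2509.05420.

[11] H. N. Mhaskar, Neural Comput. **8**, 164 (1996).

[12] J. Li, T. Mao, and J. Xu, arXiv:2608.18520.

[13] Z. Fu and Y. Wang, arXiv:2608.19797.

[14] J. Dambre, D. Verstraeten, B. Schrauwen, and S. Massar, Sci. Rep. **2**, 514 (2012).

[15] D. J. Gauthier, E. Bollt, A. Griffith, and W. A. S. Barbosa, Nat. Commun. **12**, 5564 (2021).

[16] G. G. Lorentz, *Approximation of Functions* (Holt, Rinehart and Winston, 1966).

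[17] S. Boyd and L. O. Chua, IEEE Trans. Circuits Syst. **32**, 1150 (1985).

[18] T. Sauer, J. A. Yorke, and M. Casdagli, J. Stat. Phys. **65**, 579 (1991).

[19] F. Hu *et al.*, Phys. Rev. X **13**, 041020 (2023).

[20] M. E. Davison, SIAM J. Appl. Math. **43**, 428 (1983).

[21] B. Malgrange, Ann. Inst. Fourier **6**, 271 (1956).

[22] A. Rüland and M. Salo, Int. Math. Res. Not. **2019**, 6216 (2019).

[23] A. G. Vitushkin and G. M. Henkin, Russ. Math. Surv. **22**(1), 77 (1967).

[24] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

[25] Yu. A. Brudnyi and M. I. Ganzburg, Math. USSR Izv. **7**, 345 (1973).

[26] R. M. Dudley, Ann. Probab. **6**, 899 (1978).

[27] A. Blumer, A. Ehrenfeucht, D. Haussler, and M. K. Warmuth, J. ACM **36**, 929 (1989).

[28] Y. Meyer, *Wavelets and Operators* (Cambridge University Press, 1992).

## Appendix A: Minimal Number of Control Parameters

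We prove Theorem 1 by finding one differential equation obeyed by all readouts. Counting arguments of this kind are classical in the study of superpositions of functions [23].

Let $\xi\in\mathbb R^\kappa$ be the control parameters, and let $\Delta(u,\xi)>0$ be the squared modulus of the determinant of the matrix inverted in Eq. (3). The real and imaginary parts of the resolvent entries, together with the constant $1$, form $2N_s^2+1$ functions $P_i/\Delta$. Here $P_i$ and $\Delta$ are real polynomials in $(u,\xi)$, of degree at most some $d_0$ in $\xi$. At each $\xi$, every readout is a linear combination of these functions.

For $|\beta|\le d$, the quotient rule gives $\partial_u^\beta(P_i/\Delta)=P_{i\beta}/\Delta^{d+1}$, where $P_{i\beta}$ has degree at most $d_0(d+1)$ in $\xi$. We seek coefficients $\lambda_\beta(u)$ with

$$\sum_{|\beta|\le d}\lambda_\beta(u)P_{i\beta}(u,\xi)\equiv0\quad\text{for every }i.$$

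Comparing powers of $\xi$ gives at most

$$(2N_s^2+1)\binom{d_0(d+1)+\kappa}{\kappa}=O(d^\kappa)$$

homogeneous linear equations over the field of rational functions of $u$. There are $\binom{d+L}{L}$ unknowns. Since $\kappa<L$, a nonzero solution exists for large $d$, and clearing denominators makes it polynomial. The operator $\mathcal D=\sum_\beta\lambda_\beta\partial_u^\beta$ then annihilates the constants and every readout.

Choose $\beta$ of least order with $\lambda_\beta\ne0$, and put $P=u^\beta$, so that $\mathcal DP=\beta!\,\lambda_\beta\ne0$. With $\chi=\prod_j(1-u_j^2)^d$ and the formal adjoint $\mathcal D^*$, define the polynomial $f=\mathcal D^*(\chi\,\mathcal DP)$. The factor $\chi$ removes all boundary terms in integration by parts, so

$$\int_Qf\,r\,du=\int_Q\chi\,(\mathcal DP)(\mathcal Dr)\,du$$

for every smooth $r$. This vanishes when $r$ is a readout or a constant. It is positive for $r=P$, so $f\ne0$. ∎

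## Appendix B: Propagation of Smallness and Random Offsets

**Propagation of smallness.** Let $\Omega\subset\mathbb C^L$ be a connected open set containing $U$, and let $\mathbb T\subset\Omega$ be compact. Suppose that $\Phi$ is holomorphic with $|\Phi|\le1$ on $\Omega$, and that $|\Phi|\le\delta\le1$ on $U$.

The two-constants theorem [24], applied to a slit disc, provides an absolute $\theta_0\in(0,1)$ with the following property. A holomorphic function bounded by $1$ on $|z|<2\rho$ and by $\delta$ on $[-\rho,\rho]$ is bounded by $\delta^{\theta_0}$ on $|z|\le\rho$. Applying this to one coordinate after another bounds $|\Phi|$ by $\delta^{\theta_0^L}$ on a small complex polydisc about zero.

Hadamard's three-circles theorem, applied on complex lines, shows that a bound $\delta'$ on a ball of radius $\rho$ gives the bound $\sqrt{\delta'}$ on the concentric ball of radius $2\rho$, provided the ball of radius $4\rho$ lies in $\Omega$. Finitely many chains of such balls lead from the polydisc to a cover of $\mathbb T$. Hence $|\Phi|\le\delta^\theta$ on $\mathbb T$, with $\theta>0$ independent of $\Phi$. Rescaling $\Phi$ gives the estimate used in Lemma 2.

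**Proof of Eq. (13).** We use three published results.

1. If a measurable set $S$ occupies a fraction at least $\eta$ of a convex body $U\subset\mathbb R^L$, then $\max_U|q|\le(4L/\eta)^{\deg q}\sup_S|q|$ for every real polynomial $q$ [25].
2. The nonnegativity sets of a $\mathsf d$-dimensional vector space of real functions have Vapnik–Chervonenkis (VC) dimension at most $\mathsf d$ [26].
3. For a class of sets of VC dimension at most $\mathsf d$, the probability that $M\ge\max(\mathsf d,8/\eta)$ independent samples miss some member of probability greater than $\eta$ is at most $2(2eM/\mathsf d)^{\mathsf d}\,2^{-\eta M/2}$ [27]. The measurability condition there holds for the semialgebraic class used below.

Consider the sets $\{b\in U:q(b)^2-1\ge0\}$ with $\deg q<\nu$. By the second result, their VC dimension is at most $\mathsf d=\binom{2\nu+L}{L}$. For $x=M/\mathsf d\ge64$, we have $x^{-1}\log_2(2ex)<\frac14-\frac19$. By the third result with $\eta=1/2$, the offsets meet every such set occupying more than half of $U$, except with probability at most $2^{1-M/9}$.

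Now scale a nonzero $q$ so that $\max_U|q|=(8L)^\nu$. The set where $|q|\ge1$ occupies more than half of $U$. Otherwise, the first result applied to its complement would give $\max_U|q|\le(8L)^{\nu-1}$. Hence $|q(b_m)|\ge1$ for some $m$, which is Eq. (13). ∎

## Appendix C: Scaling Behavior with Signed Couplings

We prove Theorem 4. Say that a function on $\mathbb R^L$ has *cost* at most $W$ if it equals $\int F(a\circ v+b)\,d\eta(a,b)$ for a complex measure $\eta$ of total variation at most $W$. Substituting $a'\circ v+b'$ for $v$ does not increase the cost.

A real function of cost at most $W$ is a uniform limit on $Q$ of outputs with gain at most $W$. To see this, take the real part of $\eta$, restrict it to a large compact set, and discretize using uniform continuity.

**Step 1: One product function has finite cost.** Define $K_G$ by Eq. (10) with $G$ in place of $F$. Since $K=\Gamma(K_G-K_G^\sharp)/2i$, Lemma 1 gives $K_G\not\equiv0$.

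Let $\varphi$ be a Schwartz function whose transform $\hat\varphi(t)=\int\varphi(b)e^{-ib\cdot t}db$ has compact support away from the coordinate hyperplanes. We claim that, for real $v$,

$$
\int G(v+b)\varphi(b)\,db=i^L\int_{(0,\infty)^L}K_G(it)\,\hat\varphi(t)\,e^{-iv\cdot t}dt. \tag{C1}
$$

When all $\mathrm{Im}\,v_j<-R$, integrate the Laurent series of $G$ term by term, using

$$z^{-\ell}=i\int_0^\infty\frac{(it)^{\ell-1}}{(\ell-1)!}\,e^{-izt}dt\qquad(\mathrm{Im}\,z<0,\ \ell\ge1).$$

Terms independent of some $v_j$ drop out, because $\hat\varphi$ vanishes at $t_j=0$. The remaining terms sum to Eq. (C1). Both sides are holomorphic when all $\mathrm{Im}\,v_j<\Gamma/2$, so the identity extends to real $v$.

If $\hat\varphi$ is supported in the positive orthant, the transform of $\bar\varphi$ is supported in the negative orthant. Equation (C1) applied to $\bar\varphi$ then shows that $\int\overline{G(v+b)}\varphi(b)\,db=0$. In this case $\int F(v+b)\varphi(b)\,db$ equals $\Gamma/2i$ times the right side of Eq. (C1).

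Choose $\tau\in(0,\infty)^L$ and $\rho>1$ such that $K_G(it)\ne0$ on $\prod_j[\tau_j,\rho\tau_j]$. Choose a real smooth function $\chi$ supported in $(1,\rho)$ with $\int\chi(t)^2dt/t=1$, and set

$$\psi(x)=\int\chi(t)e^{-ixt}dt,\qquad
\hat\varphi(t)=\frac{2i}{\Gamma\,i^LK_G(it)}\prod_j\frac{\chi(t_j/\tau_j)}{\tau_j}.$$

Then $\int F(v+b)\varphi(b)\,db=\prod_j\psi(\tau_jv_j)$. After rescaling, $\prod_j\psi(v_j)$ has finite cost.

**Step 2: Every smooth product bump has finite cost.** We use Calderón's reproducing formula. Let $B(x)=\int\tilde B(\omega)e^{-ix\omega}d\omega$ be a compactly supported $C^4$ function. For $\omega\ne0$, we have $\int_{\mathbb R}\chi(\omega/a)^2da/|a|=1$. Inserting this identity and substituting $\omega=at$ gives

$$B(x)=\iint\varrho(a,b)\,\psi(ax+b)\,da\,db,\qquad
\varrho(a,b)=\frac1{2\pi}\int\tilde B(at)\chi(t)e^{ibt}dt.$$

The function $\tilde B$ and its first two derivatives are $O((1+|\omega|)^{-4})$. Two integrations by parts therefore give $|\varrho(a,b)|\le C(1+a^2)^{-1}(1+b^2)^{-1}$, which is integrable. By Step 1, every product $\prod_jB_j(v_j)$ of such functions has finite cost. The same cost bound holds for all its translates and dilates.

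**Step 3: Upper bounds.** Expand $f\in\mathcal H^s$ in compactly supported tensor-product wavelets of regularity greater than $\max(s,4)$ [28], normalized in the maximum norm. At level $\ell\ge0$, the coefficients are $O(2^{-\ell s})$, the supports have bounded overlap, and $O(2^{\ell L})$ of them meet $Q$. By Step 2, the wavelets and scaling functions have uniformly bounded cost. Keeping the levels with $2^\ell\le\lambda$ gives an output with

$$\|f-y\|\le C\lambda^{-s},\qquad W\le C\sum_{2^\ell\le\lambda}2^{\ell(L-s)}.$$

For $s<L$, we have $W\le C\lambda^{L-s}$ and choose $\lambda=T^{1/(2L)}$. For $s>L$, the gain stays bounded as $\lambda\to\infty$. These choices give the upper bounds in Eq. (8).

The target $f_k$ is a sum of two products of sines or cosines of $2ku_1$ and $2ku_2$. By a partition of unity with period $2\pi$, each factor is, on $[-1,1]$, a sum of $O(k)$ translates of one fixed smooth bump in the variable $2ku_j$. In the remaining variables, take $a_j=0$ and a bump with $B_j(0)=1$. The total cost is $O(k^2)$.

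**Step 4: Lower bounds.** We first show that

$$V_F=\int_{\mathbb R^L}|\partial_1\cdots\partial_LF|\,dv<\infty.$$

Put $v_j=\tan\vartheta_j$, and multiply $\mathcal N$ and $D$ by $\prod_j\cos\vartheta_j$. Both become trigonometric polynomials. The new denominator does not vanish on $[-\pi/2,\pi/2]^L$: at each point it is a nonzero multiple of the principal minor of $\hat\Lambda$ obtained by deleting the gates with $\cos\vartheta_j=0$. Thus $F$ is smooth in $\vartheta$ on the closed cube, and $V_F=\int|\partial_{\vartheta_1}\cdots\partial_{\vartheta_L}F|\,d\vartheta$ is finite.

For a positive integer $\lambda$, let $\Pi_\lambda(u)=\prod_j\cos(\pi\lambda u_j)$. Integrate by parts once in each variable. The boundary terms vanish, and changing variables to $v=a\circ u+b$ gives

$$\Big|\int_QF(a\circ u+b)\,\Pi_\lambda(u)\,du\Big|\le V_F(\pi\lambda)^{-L}.$$

If some $a_j=0$, the integral is zero, so the bound holds for all $a$ and $b$. Take the target $f=c\lambda^{-s}\Pi_\lambda\in\mathcal H^s$. Since $\int_Q\Pi_\lambda^2\,du=1$, every output satisfies

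$$c\lambda^{-s}\le2^L\|f-y\|+V_F(\pi\lambda)^{-L}W.$$

Choosing $\lambda=\lceil T^{1/(2L)}\rceil$ gives $\varepsilon(T)\ge cT^{-s/(2L)}$. Finally, the constant target $f=1$ satisfies $1\le\|f-y\|+W$, which gives $\varepsilon(T)\ge cT^{-1/2}$. These are the lower bounds in Eq. (8). ∎
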